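\documentclass[12pt,reqno]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\sF}{\mathcal{F}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbZ}{\mathbb{Z}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\br}{Br}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{The norm map and the Brauer group of a Godeaux surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q\colon Y\to X$ be the universal cover of a complex Godeaux surface. Alexandrou proved by degeneration that $q^*\colon\br(X)\to\br(Y)$ is injective when $\rho(Y)=9$. We prove this with one exact sequence of sheaves and a comparison of ranks. We also show that $q^*=0$ when $Y$ is the Fermat quintic, so the hypothesis cannot be dropped.
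\end{abstract}
\maketitle

\section{Introduction}

For a smooth complex projective variety $X$, let $\br(X)=H^2(X_{\text{\'et}},\bbG_m)$ be its Brauer group. Given a finite \'etale cover $q\colon Y\to X$, one would like to know which Brauer classes of $X$ become trivial on $Y$.

Beauville \cite{bea} answered this for the K3 cover of an Enriques surface, and explicit examples were given in \cite{gs}. Bielliptic surfaces are treated in \cite{bftv} and Enriques manifolds in \cite{frtv}.

This note concerns \emph{Godeaux surfaces}. By this we mean minimal surfaces $X$ of general type with $K_X^2=1$, $H^1(X,\sO_X)=H^2(X,\sO_X)=0$ and $\pi_1(X)\cong\bbZ/5$. They are the minimal resolutions of the quotients of quintics in $\bbP^3$, with at most rational double points, on which
\begin{equation}\label{eq:action}
\sigma\colon(x_0:x_1:x_2:x_3)\mapsto(x_0:\zeta x_1:\zeta^2x_2:\zeta^3x_3),\qquad \zeta=e^{2\pi i/5},
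\end{equation}
acts freely (see \cite{miy,rei}). In response to a question of Beauville, Alexandrou proved the following.

\begin{theorem}[{\cite[Theorem 1.1]{ale}}]\label{thm:main}
Suppose that the universal cover $q\colon Y\to X$ of a complex Godeaux surface satisfies $\rho(Y)=9$. Then $q^*\colon\br(X)\to\br(Y)$ is injective.
\end{theorem}

The hypothesis holds for very general $X$ (see \cite[\S1]{ale} and the reference given there), so $q^*$ is injective for such $X$.

The proof in \cite{ale} degenerates $Y$ to a quintic with five triple points, controls the residues of Brauer classes on a semi-stable model, computes the Brauer group of that model, and ends with a specialization argument. We give a half-page proof that works on $X$ and $Y$ alone. It shows more generally:

\begin{theorem}\label{thm:general}
Let $X$ be a smooth complex projective variety with finite cyclic fundamental group and universal cover $q\colon Y\to X$. If $\rho(Y)=\rho(X)$, then $q^*\colon\br(X)\to\br(Y)$ is injective.
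\end{theorem}

Whether $q^*$ can vanish for some Godeaux surface is left open in \cite[\S1]{ale}. It does vanish for the classical one.

\begin{theorem}\label{thm:fermat}
Let $Y=\{x_0^5+x_1^5+x_2^5+x_3^5=0\}\subset\bbP^3$ and $X=Y/\langle\sigma\rangle$. Then $q^*\colon\br(X)\cong\bbZ/5\to\br(Y)$ is zero.
\end{theorem}

\subsection{Outline of the proofs}
For a cyclic cover, two long exact sequences present $\ker q^*$ as a quotient of the kernel of the norm $\Nm\colon\Pic(Y)\to\Pic(X)$ (Proposition \ref{prp:norm}). The image of the norm has rank $\rho(X)$. So if $\Pic(Y)$ is free of that same rank, the norm is injective, and hence so is $q^*$. Theorem \ref{thm:fermat} is a separate computation with lines and is not needed for Theorem \ref{thm:main}.

\subsection{Relation to earlier work}
The statement of Proposition \ref{prp:norm} is due to Beauville \cite[Proposition 4.1]{bea}, who proves it by computing a differential in the Hochschild--Serre spectral sequence. We prove it directly, without spectral sequences or group cohomology. The sequence \eqref{eq:four} that we use instead is the classical one attached to the norm-one torus of a cyclic cover; for norm-one groups in the study of relative Brauer groups, see Gonz\'alez-Avil\'es \cite{ga}. What we have not found in the literature is the observation that Theorem \ref{thm:main} reduces to a comparison of ranks, and Theorem \ref{thm:fermat}. We do not revisit the results of \cite{ale} on degenerations, which have other applications.

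\section{Preliminaries}

\subsection{Conventions and notations}
Varieties are connected, smooth and projective over $\bbC$, and $\rho$ is the Picard number. Picard groups are written additively. Cohomology is \'etale, except when the coefficients are $\bbZ$ or a coherent sheaf.

\subsection{Two standard facts}
If $q\colon Y\to X$ is finite, then $q_*$ is exact on \'etale sheaves \cite[Corollary II.3.6]{mil}, so
\begin{equation}\label{eq:push}
H^i(X,q_*\bbG_m)=H^i(Y,\bbG_m).
\end{equation}
Under this identification the natural map $\bbG_m\to q_*\bbG_m$ induces $q^*$.

\begin{lemma}\label{lem:pic}
If a variety $Z$ has finite fundamental group, then $\Pic(Z)$ is finitely generated of rank $\rho(Z)$. If $Z$ is simply connected, then $\Pic(Z)$ is free.
\end{lemma}

\begin{proof}
Since $b_1(Z)=0$, we have $H^1(Z,\sO_Z)=0$, and the exponential sequence embeds $\Pic(Z)$ in $H^2(Z,\bbZ)$. The torsion of the latter group is isomorphic to that of $H_1(Z,\bbZ)$.
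\end{proof}

\section{Main Technical Result}

Let $q\colon Y\to X$ be an \'etale Galois cover of varieties whose group is cyclic of order $n$, with generator $\sigma$. Put $\sF=q_*\bbG_m$ and define $N\colon\sF\to\bbG_m$ by $N(u)=\prod_{j=0}^{n-1}(\sigma^j)^*u$. On $H^1$ it induces the usual norm $\Nm\colon\Pic(Y)\to\Pic(X)$, which is push-forward of divisors. Since $N$ is the $n$-th power map on $\bbG_m\subset\sF$, we have $\Nm(q^*L)=nL$ for all $L\in\Pic(X)$.

\begin{proposition}[Beauville]\label{prp:norm}
There is an isomorphism
\[
\ker\bigl(q^*\colon\br(X)\to\br(Y)\bigr)\cong\ker(\Nm)\big/(1-\sigma^*)\Pic(Y).
\]
\end{proposition}

\begin{proof}
The sequence of \'etale sheaves
\begin{equation}\label{eq:four}
1\longrightarrow\bbG_m\longrightarrow\sF\xrightarrow{\ u\mapsto u/\sigma^*u\ }\sF\xrightarrow{\ N\ }\bbG_m\longrightarrow1
\end{equation}
is exact. Indeed, locally the cover is trivial and $\sF=\bbG_m^{\bbZ/n}$, and the three maps become the diagonal, $(u_j)\mapsto(u_j/u_{j+1})$, and the product.

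Let $\sT=\ker N$ and cut \eqref{eq:four} into $1\to\bbG_m\to\sF\to\sT\to1$ and $1\to\sT\to\sF\to\bbG_m\to1$. By \eqref{eq:push}, these give exact sequences
\begin{gather*}
\Pic(Y)\xrightarrow{\ \alpha\ }H^1(X,\sT)\longrightarrow\br(X)\xrightarrow{\ q^*\ }\br(Y),\\
\bbC^*\xrightarrow{\ z\mapsto z^n\ }\bbC^*\longrightarrow H^1(X,\sT)\xrightarrow{\ \beta\ }\Pic(Y)\xrightarrow{\ \Nm\ }\Pic(X),
\end{gather*}
with $\beta\alpha=1-\sigma^*$. The first identifies $\ker q^*$ with $H^1(X,\sT)/\im\alpha$. Every complex number is an $n$-th power, so the second shows that $\beta$ maps $H^1(X,\sT)$ isomorphically onto $\ker(\Nm)$. It carries $\im\alpha$ onto $(1-\sigma^*)\Pic(Y)$.
\end{proof}

\section{Main Application: Godeaux Surfaces}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $n=\deg q$. By Lemma \ref{lem:pic}, $\Pic(Y)$ is free of rank $\rho(Y)$. The image of $\Nm$ contains $n\Pic(X)$, so it has rank $\rho(X)=\rho(Y)$. Thus $\ker(\Nm)$ is a subgroup of rank zero in a free abelian group, and is trivial. By Proposition \ref{prp:norm}, $q^*$ is injective.
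\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Noether's formula gives $c_2(X)=12\chi(\sO_X)-K_X^2=11$, so $b_2(X)=9$. As $H^2(X,\sO_X)=0$, we get $\rho(X)=9=\rho(Y)$, and Theorem \ref{thm:general} applies.
\end{proof}

\section{Application II: The Fermat Quintic}

Let $Y$ be the Fermat quintic, with the free action \eqref{eq:action} and quotient $X$. Since $H^2(X,\sO_X)=0$, the group $\br(X)$ is the torsion of $H^3(X,\bbZ)\cong H_1(X,\bbZ)$ (see \cite[\S2]{bea}). Hence $\br(X)\cong\bbZ/5$.

For $a,b\in\bbZ/5$, the surface $Y$ contains the lines
\begin{align*}
A_{a,b}&=\{x_1=-\zeta^ax_0,\ x_3=-\zeta^bx_2\},\\
B_{a,b}&=\{x_2=-\zeta^ax_0,\ x_3=-\zeta^bx_1\},\\
C_{a,b}&=\{x_3=-\zeta^ax_0,\ x_2=-\zeta^bx_1\}.
\end{align*}
We use one published result: \emph{these $75$ lines generate $\Pic(Y)$ over $\bbZ$}. It is the degree $5$ case of the main theorem of Sch\"utt, Shioda and van Luijk \cite{ssvl}.

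The automorphism $\sigma$ sends $A_{a,b}$, $B_{a,b}$, $C_{a,b}$ to $A_{a+1,b+1}$, $B_{a+2,b+2}$, $C_{a+3,b+1}$, respectively. By adjunction each line has self-intersection $-3$. Solving the linear equations for a common point of two lines gives, with $\delta$ the Kronecker symbol on $\bbZ/5$,
\begin{equation}\label{eq:int}
\begin{gathered}
A_{a,b}\cdot A_{c,d}=\delta_{a,c}+\delta_{b,d}-5\,\delta_{a,c}\,\delta_{b,d},\\
A_{a,b}\cdot B_{c,d}=\delta_{b-a,\,d-c},\qquad A_{a,b}\cdot C_{c,d}=\delta_{a+b,\,c-d}.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:lambda}
There is a homomorphism $\lambda\colon\Pic(Y)\to\bbZ/5$ that vanishes on $(1-\sigma^*)\Pic(Y)$ and satisfies $\lambda(A_{c,d})=\lambda(C_{c,d})=0$ and $\lambda(B_{c,d})=2(d-c)$ for all $c,d$.
\end{lemma}

\begin{proof}
Set $\lambda(L)=V\cdot L\bmod5$, where
\[
V=(A_{0,1}+A_{1,2}+A_{2,0})-(A_{1,0}+A_{2,1}+A_{0,2}).
\]
In each bracket, both the first and the second index run through $0,1,2$, and the sum of the indices runs through $1,2,3$. By \eqref{eq:int}, $\lambda$ therefore vanishes on all $A_{c,d}$ and $C_{c,d}$. The differences $b-a$ of the indices are $1,1,3$ in the first bracket and $4,4,2$ in the second. So for $d-c=0,1,2,3,4$ we find $V\cdot B_{c,d}=0,2,-1,1,-2$, which is $2(d-c)$ modulo $5$.

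These values are constant on $\sigma$-orbits of lines. As the lines generate $\Pic(Y)$, it follows that $\lambda\circ\sigma^*=\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fermat}]
The quadric $x_0x_3=\zeta^ix_1x_2$ contains the ten lines $A_{a,a+i}$ and $B_{a,a+i}$, $a\in\bbZ/5$, which form the $\sigma$-orbits of $A_{0,i}$ and $B_{0,i}$. For degree reasons, their sum is the divisor that it cuts on $Y$. Put
\[
D=A_{0,1}+B_{0,1}-A_{0,0}-B_{0,0},\qquad f=\frac{x_0x_3-\zeta x_1x_2}{x_0x_3-x_1x_2}.
\]
The function $f$ is $\sigma$-invariant, so it belongs to $\bbC(X)$, and
\[
q^*q_*D=\sum_{j=0}^{4}\sigma^j(D)=q^*\dv_X(f)
\]
as divisors on $Y$. Hence $q_*D=\dv_X(f)$, and the class of $D$ lies in $\ker(\Nm)$. It does not lie in $(1-\sigma^*)\Pic(Y)$, because $\lambda(D)=2$ by Lemma \ref{lem:lambda}. By Proposition \ref{prp:norm}, $\ker q^*$ is non-zero, so it is all of $\br(X)\cong\bbZ/5$.
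\end{proof}

\begin{thebibliography}{FRTV26}

\bibitem[Ale22]{ale} T.~Alexandrou, \emph{On the Brauer group of a generic Godeaux surface}, arXiv:2207.08042.

\bibitem[Bea09]{bea} A.~Beauville, \emph{On the Brauer group of Enriques surfaces}, Math. Res. Lett. \textbf{16} (2009), 927--934; arXiv:0902.3721.

\bibitem[BFTV19]{bftv} J.~Bergstr\"om, E.~Ferrari, S.~Tirabassi and M.~Vodrup, \emph{On the Brauer group of bielliptic surfaces}, arXiv:1910.12537.

\bibitem[FRTV26]{frtv} A.~Frassineti, F.~Rizzo, F.~Tufo and M.~Verni, \emph{On Brauer groups of known Enriques manifolds}, arXiv:2605.05450.

\bibitem[GS12]{gs} A.~Garbagnati and M.~Sch\"utt, \emph{Enriques surfaces: Brauer groups and Kummer structures}, Michigan Math. J. \textbf{61} (2012), 297--330.

\bibitem[Gon18]{ga} C.~D.~Gonz\'alez-Avil\'es, \emph{Cokernels of restriction maps and subgroups of norm one, with applications to quadratic Galois coverings}, arXiv:1804.01553.

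\bibitem[Mil80]{mil} J.~S.~Milne, \emph{\'Etale cohomology}, Princeton University Press, 1980.

\bibitem[Miy76]{miy} Y.~Miyaoka, \emph{Tricanonical maps of numerical Godeaux surfaces}, Invent. Math. \textbf{34} (1976), 99--111.

\bibitem[Rei78]{rei} M.~Reid, \emph{Surfaces with $p_g=0$, $K^2=1$}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{25} (1978), 75--92.

\bibitem[SSvL10]{ssvl} M.~Sch\"utt, T.~Shioda and R.~van Luijk, \emph{Lines on Fermat surfaces}, J. Number Theory \textbf{130} (2010), 1939--1963; arXiv:0812.2377.

\end{thebibliography}
\end{document}
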